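\documentclass[a4paper,UKenglish]{lipics-v2019}
\usepackage{stmaryrd}

\title{Regular resynchronizability is decidable for finite-valued transducers, and undecidable for linearly ambiguous ones}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Regular resynchronizability of finite-valued and linearly ambiguous transducers}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Transducers}
\keywords{transducers, origin semantics, resynchronization, finite-valuedness, decidability}
\nolinenumbers

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\sem}[1]{\llbracket #1 \rrbracket}
\newcommand{\osem}[1]{\sem{#1}_o}
\newcommand{\orig}{\mathrm{orig}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\lag}{\mathrm{lag}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\drift}{\mathrm{drift}}
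\newcommand{\wt}{\mathrm{wt}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\Tlen}{T_{\mathit{len}}}
\newcommand{\Tdbl}{T_{\mathit{double}}}

\begin{document}
\maketitle

\begin{abstract}
Kuperberg and Martens proved that one cannot decide whether a transducer $T_1$ is contained in a transducer $T_2$ up to an unknown bounded regular resynchronization, and they left the functional case open. We strengthen their theorem in two ways. The problem stays undecidable when $T_1$ is fixed and $T_2$ is a one-way transducer with at most $2n$ runs on inputs of length $n$. It is also undecidable for functional two-way transducers with common guess, even if both transducers compute $u\mapsto a^{2|u|}$. We then show that the problem is decidable for two-way non-deterministic transducers as soon as $T_2$ is finite-valued. In particular, this settles the functional case.
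\end{abstract}

\section{Introduction}

In the \emph{origin semantics} of Boja\'nczyk \cite{Boj14}, a transducer tags each output letter with the input position at which it was produced. Containment of two-way non-deterministic transducers (2NTs) is decidable under this semantics \cite{BMPP18}, but moving a single origin is enough to break it. \emph{Resynchronizers} describe the changes of origins that one is willing to ignore. Rational resynchronizers were defined for one-way transducers in \cite{FJLW16}. Bounded regular resynchronizers were defined for two-way transducers in \cite{BMPP18}, where containment up to a given resynchronizer is shown to be decidable.

The \emph{synthesis} problem asks whether $T_1$ is contained in $T_2$ up to some bounded regular resynchronizer, a relation written $T_1\preceq T_2$. Bose, Krishna, Muscholl, Penelle and Puppis \cite{BKMPP19} showed that it is decidable for unambiguous 2NTs. For rational resynchronizers and one-way transducers, they obtained decidability in the finite-valued case and undecidability in general. Kuperberg and Martens \cite{KM20} characterized $\preceq$ by a condition called limited traversal, and deduced that $\preceq$ is undecidable for one-way transducers. In their reduction, $T_2$ has infinitely many outputs on every input. The cases of functional and of finite-valued 2NTs are left open in \cite{KM20}.

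Several neighbouring questions have been answered since. One can decide whether a 2NT can be resynchronized into some one-way transducer \cite{BKMP21}. A different measure of proximity between runs, which disregards the order in which periodic factors are produced, is complete for the equivalence of deterministic streaming string transducers \cite{FJLW23}. Finite-valuedness of 2NTs is decidable \cite{YY22,FJLMPW25}, and every finite-valued 2NT is classically equivalent to a finite union of deterministic ones \cite{FJLMPW25}. This decomposition discards origin graphs, and it has no analogue up to resynchronization (Example~\ref{ex:blocks}).

The following table compares our results with the previous ones. A question mark indicates that we know of no earlier answer.
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
Constraint & previously & this paper\\
\hline
$T_1,T_2$ unambiguous 2NTs & decidable \cite{BKMPP19} & \\
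\hline
$T_2$ functional or finite-valued 2NT & ? & decidable\\
\hline
$T_2$ functional, with common guess & ? & undecidable\\
\hline
$T_2$ one-way, with linearly many runs & ? & undecidable\\
\hline
$T_1,T_2$ one-way & undecidable \cite{KM20} & \\
\hline
\end{tabular}
\end{center}

The two undecidability results form Theorem~\ref{thm:undec}, which implies the main theorem of \cite{KM20}. In both, $T_1$ is a fixed deterministic transducer and the output alphabet has one letter. The decidability result is Theorem~\ref{thm:dec}, and its proof takes up most of the paper. It rests on a gap property: if $T_1\preceq T_2$, then this is witnessed with a traversal bound that can be computed in advance. Theorem~\ref{thm:undec} shows that decidability is lost if the constant bound on the number of outputs is relaxed to a linear one, or if $T_2$ is given a common guess.

We build on several existing techniques besides limited traversal. Two-way runs are cut and pumped as in \cite{BGMP18}, and factorization forests were already applied to resynchronization in \cite{BKMP21}. The bracketing of Section~\ref{sec:bracket} is modelled on the stabilization method of Leung and Simon for distance automata \cite{Leu91,Sim94}. Two difficulties are specific to our setting: weights of opposite signs can cancel, and the two runs being compared must produce the same word. To pass from functional to finite-valued transducers, we use the linear hull of Bell and Smertnig \cite{BS21,BS23}.

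\subsection*{Notations}
We write $[i,j]$ for the set of integers from $i$ to $j$, and $|u|$ for the length of a word $u$. The norm $\|z\|$ of an integer vector is the sum of the absolute values of its coordinates. An element $f$ of a semigroup is \emph{idempotent} if $ff=f$. As in \cite{KM20}, input words are non-empty.

\section{Transductions}

\subsection{Two-way transducers}

A 2NT is a tuple $T=\br{Q,\Sigma,\Gamma,\Delta,I,F}$ with states $Q$, initial and final states $I,F\subseteq Q$, and a finite set of transitions
$\Delta\subseteq Q\times(\Sigma\cup\{\vdash,\dashv\})\times\Gamma^*\times\{\mathsf{left},\mathsf{right}\}\times Q$.
An input $u$ of length $n$ is presented as ${\vdash}u{\dashv}$, on positions $[0,n+1]$. For $c\in[0,n]$, the \emph{cut} $c$ lies between positions $c$ and $c+1$. Transitions reading an endmarker move inwards and are \emph{silent}, that is, they output $\eps$.

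A configuration consists of a state and a position. By a \emph{run} we always mean an accepting one, leading from an initial state at position $0$ to a final state at position $n+1$. The other usual conventions reduce to this one by adding silent moves. We write $\sem T$ for the set of input/output pairs of runs. The one-way transducers (1NTs) that we construct have no $\eps$-transitions, so they are simply 2NTs that only move right.

A transducer is \emph{$K$-valued} if every input has at most $K$ outputs, \emph{finite-valued} if it is $K$-valued for some $K$, and \emph{functional} if it is $1$-valued. A transducer \emph{with common guess} \cite{BDGP17} first labels the input positions non-deterministically with letters from a finite alphabet, and then runs a 2NT on the labelled word. The term 2NT alone always refers to the model without common guess.

\subsection{Origin information}

The \emph{origin graph} of a run with input $u$ and output $v$ is $(u,v,\orig)$, where $\orig(t)\in[1,|u|]$ is the position read by the transition that writes the $t$-th letter of $v$. The set of origin graphs of $T$ is $\osem T$.

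A \emph{cycle} of a run is a part of it between two occurrences of the same configuration. A run without cycles is \emph{simple}. Repeating a non-silent cycle yields infinitely many outputs on one input, and erasing a silent cycle does not change the origin graph. Hence every origin graph of a finite-valued 2NT comes from a simple run.

\section{Resynchronizability}

\subsection{Containment relation}

We use the resynchronizers of \cite{KM20}, which are shown there to yield the same relation $\preceq$ as those of \cite{BMPP18,BKMPP19}. A \emph{regular resynchronizer} $R$ is a formula $\gamma(\bar I,x,y)$ of monadic second-order logic (MSO) over input words, where $\bar I$ is a tuple of set variables. It \emph{relates} $(u,v,\orig)$ to $(u,v,\orig')$ if, for some value of $\bar I$, the formula $\gamma(\bar I,\orig(t),\orig'(t))$ holds in $u$ for every output position $t$. It is \emph{bounded} if the number of $x$ satisfying $\gamma(\bar I,x,y)$ is bounded independently of $u$, $\bar I$ and $y$.

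\begin{definition}[\cite{BKMPP19,KM20}]
We write $T_1\subseteq R(T_2)$ if for each $\sigma_1\in\osem{T_1}$, $R$ relates some $\sigma_2\in\osem{T_2}$ to $\sigma_1$. We write $T_1\preceq T_2$ if this holds for some bounded regular $R$, and $T_1\sim T_2$ if $T_1\preceq T_2$ and $T_2\preceq T_1$.
\end{definition}

\subsection{Limited traversal and distance}

Let $\sigma=(u,v,\orig)$ and $\sigma'=(u,v,\orig')$. An input position $x$ \emph{traverses} an input position $z$ if some $t$ with $\orig(t)=x$ satisfies $x\le z<\orig'(t)$ or $\orig'(t)<z\le x$. The pair $(\sigma,\sigma')$ has \emph{$k$-traversal} if no position is traversed by more than $k$ positions.

\begin{theorem}[{\cite[Section 4.2]{KM20}}]\label{thm:KM}
For every bounded regular resynchronizer, there is $k$ such that all the pairs it relates have $k$-traversal. Conversely, from $k$ one can construct a bounded regular resynchronizer $R_k$ relating all pairs that have $k$-traversal.
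\end{theorem}

A symmetric variant will be more convenient. A cut \emph{separates} an output position $t$ if $\orig(t)$ and $\orig'(t)$ lie on different sides of it. Let $\dist(\sigma,\sigma')$ be the largest number of output positions separated by a single cut. It satisfies the triangle inequality. Graphs with different inputs or outputs are at infinite distance.

\begin{lemma}\label{lem:dist}
Assume that in the origin graphs of $T_2$, each input position is the origin of at most $m$ output positions. Then $T_1\preceq T_2$ if and only if there is $d\in\N$ such that every graph of $\osem{T_1}$ is within distance $d$ of a graph of $\osem{T_2}$. For such a $d$, we have $T_1\subseteq R_{2d}(T_2)$.
\end{lemma}
\begin{proof}
A position traversing $z$ is the origin in $\sigma$ of an output position separated by the cut $z-1$ or the cut $z$. So distance at most $d$ implies $2d$-traversal. Conversely, if the cut $c$ separates $t$, then $\orig(t)$ traverses $c$ or $c+1$. So if $\sigma\in\osem{T_2}$ and $(\sigma,\sigma')$ has $k$-traversal, then $\dist(\sigma,\sigma')\le 2km$. We conclude by Theorem~\ref{thm:KM}.
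\end{proof}

This lemma only concerns sets of origin graphs, so it also holds with common guess. Every finite-valued 2NT satisfies its hypothesis, since simple runs suffice.

\begin{example}\label{ex:blocks}
Consider a 2NT that reads blocks of $a$'s separated by $\#$ and copies the blocks in order, choosing for each block whether to copy it forwards or backwards. It is functional. On $(a^n\#)^m$ with $n\geq 2$, it has $2^m$ origin graphs, pairwise at distance at least $n-1$. By Lemma~\ref{lem:dist} and the triangle inequality, it is not $\sim$-equivalent to any finite union of unambiguous 2NTs.
\end{example}

\section{Undecidability of containment and equivalence}\label{sec:undec}

Let $\Tlen$ be the one-state 1NT over $\{0,1\}$ that outputs $a$ on each letter. Let $\Tdbl$ be the deterministic transducer over $\{0,1,\#\}$ that makes a silent sweep to the right, then a sweep to the left and a sweep to the right, both of which output $a$ on each letter. This section is devoted to the following result.

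\begin{theorem}\label{thm:undec}
Both of the following problems are undecidable.
\begin{enumerate}
\item Given a 1NT $T$ with at most $2|u|$ runs on each input $u$, and such that $\sem{\Tlen}\subseteq\sem T\subseteq\{0,1\}^*\times a^*$, does $\Tlen\preceq T$ hold?
\item Given a transducer $T$ with common guess that computes the function $u\mapsto a^{2|u|}$, does $\Tdbl\preceq T$ hold?
\end{enumerate}
\end{theorem}

We reduce from the halting problem for deterministic two-counter machines started with empty counters \cite{Min67}. The idea of letting a weighted run point at an error in a computation is classical, see \cite{ABK22,ABHT20}. A counter is also the source of undecidability for rational resynchronizers in \cite{BKMPP19}.

\subsection{Weighting computations}

A \emph{weighting} of a word $u$ of length $n$ is a word $w\in\{-1,0,1\}^n$. Its \emph{partial sums} are $W_c=w_1+\dots+w_c$ for $c\in[0,n]$, its \emph{sum} is $W_n$, and its \emph{height} is $\max_c|W_c|$. We view the pair $(u,w)$ as a word over the product alphabet.

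\begin{lemma}\label{lem:weight}
From a two-counter machine $M$ one can construct a regular set of pairs $(u,w)$ with $u\in\{0,1\}^+$, whose weightings we call \emph{legal}, such that:
\begin{enumerate}
\item every $u$ has at most $2|u|$ legal weightings, at least one of which has sum $0$;
\item if $M$ halts, there is $k$ such that every $u$ has a legal weighting of sum $0$ and height at most $k$;
\item if $M$ does not halt, then for each $k\geq1$ there is a word $u_k$, each of whose legal weightings either has a positive sum, or has sum $0$ and a partial sum equal to $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Number the states of $M$, and add a third counter that is incremented at every step. A number $m$ is encoded by the \emph{block} $0^m11$, and a configuration by four blocks: one for the state and one for each counter. Call $u$ \emph{well formed} if it encodes configurations $\kappa_0,\dots,\kappa_\ell$ with $\ell\ge1$, where $\kappa_0$ is initial and, for each $j<\ell$, $\kappa_j$ has a successor whose state is that of $\kappa_{j+1}$. This is a regular property. If $u$ is not well formed, only the zero weighting is legal.

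Let $u$ be well formed, and select $j<\ell$ and a counter. Let $X$ and $Y$ be the blocks of this counter in $\kappa_j$ and $\kappa_{j+1}$. Let $x$ be its value in the successor of $\kappa_j$, and $y$ its value in $\kappa_{j+1}$. To \emph{put} an integer $m$ on a block means to give the sign of $m$ as weight to its first $|m|$ letters. The legal weightings are obtained by making such a selection and applying one of the following rules, all other weights being $0$:
\begin{description}
\item[$(>)$] put $x+1$ on $X$, and put $-h$ on $Y$ for some $h\in[0,y]$;
\item[$(<)$] put $-h$ on $X$ for some $h\in[0,x]$, and put $y+1$ on $Y$;
\item[$(=)$] if $j=\ell-1$ and the third counter is selected, put $x$ on $X$ and $-y$ on $Y$.
\end{description}
We have $|Y|-y=2$, and $|X|-x\in\{1,2,3\}$ is determined by the state and the zero tests of $\kappa_j$. An automaton can therefore check the rules by counting, up to a constant, the letters of weight $0$ at the end of $X$ and $Y$.

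A counter block accounts for at most $|Y|$ weightings of kind $(>)$ in the role of $Y$, and at most $|X|$ of kind $(<)$ in the role of $X$. There is one weighting of kind $(=)$, and state blocks account for none. So the total is at most $2|u|$.

If some selection has $x\ne y$, take one with $j$ minimal. Apply $(>)$ with $h=x+1$ if $y>x$, and $(<)$ with $h=y+1$ if $y<x$. If there is no such selection, apply $(=)$. In all cases the sum is $0$, the height is at most $x+1$, and $x$ is a counter value in the actual computation of $M$. This proves items 1 and 2.

For item 3, let $u_k$ encode the first $k$ steps of $M$. Every selection has $x=y$, so rules $(>)$ and $(<)$ give a positive sum. Rule $(=)$ gives sum $0$ and reaches the partial sum $k$.
\end{proof}

\subsection{From weightings to transducers}

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
In both constructions, each input position is the origin of at most two letters, so Lemma~\ref{lem:dist} applies.

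\emph{First problem.} The 1NT $T$ guesses a weighting $w$ letter by letter, checks that it is legal with a deterministic automaton, and outputs $a^{1+w_x}$ at position $x$. Its runs correspond to the legal weightings, and a run outputs $a^{|u|}$ exactly when the sum is $0$. By Lemma~\ref{lem:weight}(1), $T$ has the required form. Compare a run of sum $0$ with the run of $\Tlen$. The cut $c$ separates exactly $|W_c|$ output positions, so the distance is the height of $w$. By items 2 and 3 of Lemma~\ref{lem:weight}, $\Tlen\preceq T$ if and only if $M$ halts.

\emph{Second problem.} Call a weighting of $u\in\{0,1,\#\}^+$ legal if it is $0$ on each $\#$ and legal on each maximal factor in $\{0,1\}^+$. The common guess of $T$ is a weighting $w$, whose legality is checked during a silent sweep to the right. Then $T$ sweeps left, writing $a^{1+w_x}$ at position $x$, and sweeps right, writing $a^{1-w_x}$. On an input of length $n$, the output is always $a^{2n}$.

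The output positions with origin in $[1,c]$ form an interval of length $2c$. This interval is preceded by $n-c+W_n-W_c$ positions for $T$, and by $n-c$ positions for $\Tdbl$. So the number of positions separated by the cut $c$ is
\[2\min(2c,\,|W_n-W_c|).\]
If $M$ halts, we use Lemma~\ref{lem:weight}(2) on each factor, and the distance is at most $2k$.

If $M$ does not halt, take any $k\geq 1$ and any legal weighting of $\#^k(u_k\#)^k$. Every copy of $u_k$ has a non-negative sum. Either all $k$ sums are positive, or one copy reaches the partial sum $k$ on its own. In both cases $W_c\ge k$ for some $c\ge k$. Since $W_k=0$, one of $|W_n-W_k|$ and $|W_n-W_c|$ is at least $k/2$, and the corresponding cut separates at least $k$ positions. As $k$ is arbitrary, $\Tdbl\not\preceq T$.
\end{proof}

\begin{corollary}
The relation $\sim$ is undecidable for 1NTs with at most $2|u|+1$ runs on each input $u$, and for functional transducers with common guess.
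\end{corollary}
\begin{proof}
As observed in \cite{KM20}, $T_1\preceq T_2$ is equivalent to $T_1\cup T_2\sim T_2$.
\end{proof}

\begin{remark}
When $M$ halts, the first reduction only needs a resynchronizer $|x-y|\le k$. So the first problem stays undecidable for every class of bounded regular resynchronizers containing these. In the second reduction, $T$ has the same origin graphs as a functional streaming string transducer with a single register $X$, updated by $X:=a^{1+w_x}Xa^{1-w_x}$.
\end{remark}

\section{Decidability for finite-valued transducers}\label{sec:dec}

We now turn to the positive result.

\begin{theorem}\label{thm:dec}
Given a 2NT $T_1$ and a finite-valued 2NT $T_2$, it is decidable whether $T_1\preceq T_2$. Moreover, one can compute an integer $B$ such that $T_1\preceq T_2$ if and only if $T_1\subseteq R_B(T_2)$. If $T_2$ is functional, $B$ can be taken triply exponential in the size of the transducers.
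\end{theorem}

We fix $T_1$ and $T_2$ for the rest of the paper. Let $V$ bound their numbers of states, and let $L\ge1$ bound the lengths of the outputs of their transitions.

The plan is as follows. In a given run of $T_1$, we mark a nested family of factors, and we pump all of them many times. If $T_1\preceq T_2$, some run of $T_2$ stays close to the pumped run, so it cannot drift away along the pumped factors. From it we extract a run of $T_2$ on the original input that does not drift on any marked factor. The marking is chosen so that every such run is within a computable distance of the run of $T_1$.

\subsection{Couplings}

A \emph{step} consists of a starting position and a label, which specifies the letter at that position and a direction. A \emph{walk} is a sequence of steps leading from position $0$ to position $n+1$, each one starting where the previous one arrives. Thus a run is a walk labelled by transitions. We merge a run of $T_1$ and a run of $T_2$ into a single walk.

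\begin{definition}
A \emph{move} is a pair $(t_1,t_2)\neq(\bot,\bot)$, where $t_i$ is a transition of $T_i$ or the symbol $\bot$. If both are transitions, they must have the same letter and direction, and the move is \emph{joint}. Otherwise it is \emph{solo}. A \emph{coupling} is a walk labelled by moves such that, for $i=1,2$, the steps with $t_i\ne\bot$, relabelled by $t_i$, form a simple run $\rho_i$ of $T_i$. It is \emph{matching} if $\rho_1$ and $\rho_2$ have the same output.
\end{definition}

The \emph{weight} of a step is the number of letters it outputs in $T_1$ minus the number it outputs in $T_2$. The weight of a set of steps is the sum of their weights. The \emph{lag} of a coupling is the largest absolute value of the weight of a prefix. In a coupling, at most $2V$ steps start from each position, and at most $4V$ steps cross each cut.

\begin{lemma}\label{lem:coupling}
Let $\rho_1,\rho_2$ be simple runs of $T_1,T_2$ with the same input and output, and let $d$ be the distance between their origin graphs.
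\begin{enumerate}
\item If they have a coupling of lag $b$, then $d\le 4Vb$.
\item They have a coupling of lag at most $2d+3L$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Suppose the cut $c$ separates $t$. The two steps of the coupling that write position $t$ start on different sides of $c$. So there is a step crossing $c$ right after which exactly one of the runs has written position $t$. For each of the at most $4V$ steps crossing $c$, at most $b$ positions $t$ have this property.

2. Let $v$ be the output, $D=d+L$ and $m=\lfloor |v|/D\rfloor$. For $j\in[0,m]$, let $\alpha_i(j)$ be the first instant at which $\rho_i$ has written at least $jD$ letters. At that instant it has written fewer than $jD+L$. For $j\ge1$, between $\alpha_i(j-1)$ and $\alpha_i(j)$, the run $\rho_i$ therefore writes the $d+1$ output positions in $[(j-1)D+L,jD]$. The input positions it visits in this period form an interval. The intervals for $i=1$ and $i=2$ intersect, since otherwise one cut would separate $d+1$ output positions.

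We can thus choose instants $\theta_i(j)$ between $\alpha_i(j-1)$ and $\alpha_i(j)$ at which the two runs are at the same position. Let $\theta_i(0)$ and $\theta_i(m+1)$ be the start and the end of $\rho_i$. For $j\in[0,m]$, between $\theta_i(j)$ and $\theta_i(j+1)$, both runs go from the same position $x$ to the same position $x'$, and their output lengths stay in $[(j-1)D,(j+1)D+L]$.

Split each of these two parts at the steps that first reach the successive positions after $x$, up to $x'$. It then consists of $|x'-x|$ steps going straight from $x$ to $x'$, interleaved with portions that return to their starting position. We perform the straight steps jointly, and the other portions as solo steps, one run after the other. The resulting coupling has lag at most $2D+L$.
\end{proof}

\subsection{Pieces and shapes}

The \emph{column} of a walk at a position $x\in[1,n]$ consists of the letter at $x$ and the chronological list of the labels of the steps that arrive at $x$ or start from $x$. Arrivals and departures alternate in this list. The \emph{code} of the walk is the word formed by its $n$ columns. Let $A$ be the finite alphabet of columns of simple runs of $T_1$, and $C$ that of couplings. Keeping only the transitions of $T_1$ defines a letter-to-letter \emph{projection} $\pr:C^*\to A^*$, which sends the code of a coupling to the code of its first run.

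A \emph{piece} is a non-empty factor $\pi$ of the code of a coupling. Let $Y$ be the interval of positions it occupies. A \emph{strand} of $\pi$ is a maximal sequence of consecutive steps of the coupling starting in $Y$. It follows a step entering $Y$, and ends with a step leaving $Y$. An \emph{$i$-strand} is defined in the same way for the run $\rho_i$. The \emph{shape} $\sh(\pi)$ is the chronological list of the labels of the steps entering or leaving $Y$. It plays the role of the flows of \cite{BGMP18}.

These notions depend only on the word $\pi$. Indeed, the walk first enters $Y$ from the left, it always comes back through the side by which it left, and inside $Y$ it uses each column in order. For the same reason, a walk is determined by its code. A shape has length at most $8V$, so the number of shapes is at most exponential. The next lemma is a routine argument on crossing sequences, given in Appendix~\ref{ap:replace}.

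\begin{lemma}\label{lem:replace}
Replacing a piece by a piece of the same shape in the code of a coupling yields the code of a coupling. The new coupling is obtained by replacing each strand by the strand of the same rank, and its runs by doing so with $i$-strands. The set of codes of couplings, and the set of pieces of any given shape, are effectively regular.

The same holds for codes of simple runs of $T_1$ and their factors.
\end{lemma}

Set $\sh(\pi)=0$ if $\pi\in C^+$ is not a piece. By Lemma~\ref{lem:replace}, $\sh$ is a morphism to a computable finite semigroup with zero. Moreover, the $i$-strands of a piece $\pi\pi'$ are concatenations of those of $\pi$ and $\pi'$, each used exactly once, in a pattern that depends only on $\sh(\pi)$ and $\sh(\pi')$. Shapes of factors of simple runs of $T_1$ similarly define a morphism on $A^+$.

We now refine shapes so that, together with the projection, they determine outputs. This is the step that fails with common guess.

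\begin{lemma}\label{lem:profile}
One can compute a finite semigroup $S$ with zero and a morphism $\varphi:C^+\to S$ such that:
\begin{enumerate}
\item $\varphi(\pi)\neq0$ if and only if $\pi$ is a piece, and $\varphi(\pi)$ determines $\sh(\pi)$;
\item if two pieces have the same projection and the same image under $\varphi$, then their corresponding $i$-strands have the same outputs, for $i=1,2$.
\end{enumerate}
If $T_2$ is functional, one can take $\varphi=\sh$.
\end{lemma}
\begin{proof}
The $1$-strands are determined by the projection. Let $T_2$ be $K$-valued, and consider a coupling containing a piece $\pi$. Let $\pi'$ be any piece with the same projection and shape. In the run $\rho_2$, replace only the $j$-th $2$-strand of $\pi$ by that of $\pi'$. These two $2$-strands read the same input factor, start at the same place in the same state, and end with the same step. So we obtain a run of $T_2$, possibly not simple, on the same input. Different outputs for this $2$-strand give different outputs for the run.

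Hence, once the projection and the shape are fixed, the output of each $2$-strand takes at most $K$ values. For $K=1$ this proves the lemma. For general $K$, we show in Appendix~\ref{ap:profile} that these values can be told apart by a morphism to a finite monoid.
\end{proof}

We call $\varphi(\pi)$ the \emph{profile} of $\pi$. A \emph{loop} is a piece whose profile is idempotent.

\subsection{Cost and drift}

The weight of a strand need not be determined by the outputs of the $i$-strands, because one transducer may wait inside $Y$ while the other one leaves. We therefore group strands together.

At any instant of a coupling, the \emph{base} is the position reached by the last joint step, or $0$ if there was none. By induction on time, one of the two runs is at the current position of the coupling and the other one is at the base. Consequently:
\begin{quote}
$(\ast)$\quad a step that starts away from the base and the step preceding it are solo steps of the same transducer.
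\end{quote}
Let $\pi$ be a piece on the interval $Y$. The base enters and leaves $Y$ exactly at the joint steps listed in $\sh(\pi)$. A \emph{main bundle} of $\pi$ is the union of the strands from a joint entering step up to the next joint leaving step. Each remaining strand is a \emph{side bundle}. During a side bundle the base is outside $Y$. So by $(\ast)$, a side bundle is an $i$-strand made of solo steps of $T_i$, for some $i$.

\begin{definition}
The vector $\wt(\pi)$ lists the weights of the bundles of $\pi$ in chronological order. The \emph{cost} of $\pi$ is the maximum of $\|\wt(\pi')\|$ over the non-empty factors $\pi'$ of $\pi$.
\end{definition}

The joint steps of the shape belong to both runs. Hence each $i$-strand lies in a single bundle, which can be read from the shape. It follows that $\wt(\pi)$ is obtained from the output lengths of the $1$-strands and $2$-strands by an integer linear map depending only on $\sh(\pi)$. By Lemma~\ref{lem:profile}, for all pieces $\pi,\pi'$,
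\begin{equation}\label{eq:det}
\pr(\pi)=\pr(\pi')\ \text{ and }\ \varphi(\pi)=\varphi(\pi')\quad\Longrightarrow\quad\wt(\pi)=\wt(\pi').
\end{equation}

\begin{lemma}\label{lem:cost}
If $\pi$ is the code of a coupling $\omega$, then $\cost(\pi)\le 8V\lag(\omega)$ and $\lag(\omega)\le 2\cost(\pi)+2VL$.
\end{lemma}
\begin{proof}
A factor of $\pi$ has at most $4V$ strands, each of weight at most $2\lag(\omega)$ in absolute value. This gives the first inequality.

For the second one, consider a prefix of $\omega$ after which the base is $x$. Its steps starting from $x$ contribute at most $2VL$ in absolute value, and steps starting from an endmarker contribute nothing. Let $Y$ be one of the intervals $[1,x-1]$ and $[x+1,n]$, if non-empty. Since $x\notin Y$, each main bundle on $Y$ is either contained in the prefix or disjoint from it. In a side bundle, all non-zero weights have the same sign, so a part of it weighs no more than the whole in absolute value. Thus the steps of the prefix starting in $Y$ contribute at most $\cost(\pi)$.
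\end{proof}

Let $\pi$ be a factor of a piece $\pi'\pi\pi''$, where $\pi'$ and $\pi''$ may be empty. Each bundle of $\pi$ is contained in a bundle of $\pi'\pi\pi''$: a strand is contained in a strand, and while the base is in the smaller interval it is in the larger one. This gives a map $\lambda$ between the ranks of bundles. By Lemma~\ref{lem:replace}, it depends only on the shapes of the three factors. The contribution of $\pi$ to $\wt(\pi'\pi\pi'')$ is $\lambda_*\wt(\pi)$, where $(\lambda_*z)_j=\sum_{\lambda(l)=j}z_l$. Since $\|\lambda_*z\|\le\|z\|$, both $\|\wt(\cdot)\|$ and $\cost$ are subadditive under concatenation.

\begin{definition}
The \emph{drift} of a loop $\pi$ is the contribution of the middle factor to $\wt(\pi\pi\pi)$. A loop is \emph{balanced} if its drift is the zero vector.
\end{definition}

Let $\pi_1,\dots,\pi_m$ be loops with the same profile, with $m\ge2$. All non-empty products of them have the same shape, so
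\begin{equation}\label{eq:drift}
\wt(\pi_1\cdots\pi_m)=\lambda_*\wt(\pi_1)+\sum_{1<j<m}\drift(\pi_j)+\lambda'_*\wt(\pi_m),
\end{equation}
where $\lambda$ and $\lambda'$ depend only on this shape.

\begin{lemma}\label{lem:four}
If $\pi_1,\dots,\pi_m$ are loops with the same profile and $\pi_2,\dots,\pi_{m-1}$ are balanced, then $\cost(\pi_1\cdots\pi_m)\le4\max_j\cost(\pi_j)$.
\end{lemma}
\begin{proof}
A factor that does not lie inside one $\pi_j$ consists of a suffix of a loop, a product $\pi_a\cdots\pi_b$, and a prefix of a loop, each possibly empty. By \eqref{eq:drift}, $\|\wt(\pi_a\cdots\pi_b)\|\le\|\wt(\pi_a)\|+\|\wt(\pi_b)\|$. We conclude by subadditivity.
\end{proof}

\subsection{Bracketing a run}\label{sec:bracket}

We now choose the factors to be pumped. An \emph{expression} is a non-empty sequence of atoms. An \emph{atom} is either a letter of $A$ or a \emph{bracket} $\br{e_1,e_2,e_3}$, where $e_1,e_2,e_3$ are expressions. For $N\ge1$, the word $e[N]\in A^+$ is obtained by concatenating the words of the atoms of $e$, where a letter stands for itself and
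\[\br{e_1,e_2,e_3}[N]=e_1[N]\,(e_2[N])^N\,e_3[N].\]

\begin{definition}
A piece $\pi$ is \emph{good} for $e$ if $\pr(\pi)=e[1]$ and the following holds for each bracket $\br{e_1,e_2,e_3}$ occurring in $e$, at any depth: if $\pi_1$ and $\pi_2$ are the factors of $\pi$ above $e_1[1]$ and $e_2[1]$, then $\pi_2$ is a balanced loop and $\varphi(\pi_1\pi_2)=\varphi(\pi_1)$. The \emph{type} of $e$ is
\[\tau(e)=\{0\}\cup\{\varphi(\pi)\mid \pi\text{ is good for }e\}.\]
\end{definition}

Types belong to the semigroup $2^S$ of subsets of $S$, with the elementwise product. We have $\tau(ee')=\tau(e)\tau(e')$, because a concatenation of good pieces either is good or has profile $0$.

Suppose that $e_1,e_2,e_3$ have the same idempotent type $E$. Let $Z\subseteq E$ consist of $0$ and the profiles of the balanced loops that are good for $e_2$. Then
\begin{equation}\label{eq:type}
\tau(\br{e_1,e_2,e_3})=EZE.
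\end{equation}
The inclusion from left to right is clear. Conversely, let $g,h\in E$ and $f\in Z$. The element $g'=gf$ is in $E$, and it satisfies $g'f=g'$ and $g'fh=gfh$. So if $gfh\ne0$, pieces good for $e_1,e_2,e_3$ with profiles $g',f,h$, the middle one balanced, form a good piece of profile $gfh$.

A \emph{redex} is a triple of expressions $e_1,e_2,e_3$ with the same idempotent type, such that some loop that is good for $e_2$ is not balanced. An expression \emph{contains} this redex if $e_1e_2e_3$ is a factor of its sequence of atoms; we do not look inside brackets here. We define inductively an expression to be \emph{reduced} if it contains no redex and, for each of its atoms $\br{e_1,e_2,e_3}$, the triple $e_1,e_2,e_3$ is a redex made of reduced expressions.

\begin{lemma}\label{lem:exists}
For every $y\in A^+$, there is a reduced expression $e$ with $e[1]=y$.
\end{lemma}
\begin{proof}
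Start from $y$. While the current expression contains a redex, choose one with the fewest atoms and replace $e_1e_2e_3$ by $\br{e_1,e_2,e_3}$. By minimality, none of $e_1,e_2,e_3$ contains a redex. The number of atoms decreases, so the process stops.
\end{proof}

\begin{lemma}\label{lem:depth}
In a reduced expression, brackets are nested to depth at most $2^{|S|}$.
\end{lemma}
\begin{proof}
Consider a bracket $\br{e_1,e_2,e_3}$, with $E$ and $Z$ as above, and let $E'=EZE\subseteq E$ be its type. Let $\chi$ be an unbalanced loop that is good for $e_2$. We claim that $\varphi(\chi)\in E\setminus E'$.

Otherwise, since $E=\tau(e_2)$, there are pieces $\pi',\pi,\pi''$, all with projection $e_2[1]$, such that $\pi$ is a balanced loop and $\varphi(\pi'\pi\pi'')=\varphi(\chi)$. For every $m\geq 2$, the pieces $\pi'\pi^m\pi''$ and $\chi^{m+2}$ have the same projection and profile. By \eqref{eq:det}, they have the same vector $\wt$. But by \eqref{eq:drift}, this vector is bounded independently of $m$ for the first piece, and unbounded for the second. This proves the claim.

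Next, $E'$ generates a strictly smaller two-sided ideal of $2^S$ than $E$ does. Suppose the ideals were equal. As $2^S$ is finite and $E'=EE'E$, the element $E'$ would then lie in the maximal subgroup with identity $E$, by a standard property of Green's relations \cite{Pin86}. So $E=(E')^r$ for some $r\ge1$. From $E'\subseteq E$ and $E'E=E'$ we get $(E')^r\subseteq E'$, contradicting the claim.

Finally, $E$ lies in the ideal generated by the type of any atom of $e_1$, $e_2$ or $e_3$. Along a chain of nested brackets, the ideals generated by the types therefore increase strictly, and the types are pairwise distinct.
\end{proof}

We will use Simon's factorization forest theorem \cite{Sim90}. It states that every non-empty sequence of elements of a finite semigroup $S'$ is the sequence of leaves of a tree of height at most $9|S'|$ of the following kind. Each inner node is labelled by the product of its children, and either it has two children, or all its children have the same idempotent label. Put
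\[H=9\,|S|\,2^{|S|}\qquad\text{and}\qquad B_0=2VL\,(3\cdot4^H)^{2^{|S|}+1}.\]

\begin{lemma}\label{lem:upper}
A piece that is good for a reduced expression has cost at most $B_0$.
\end{lemma}
\begin{proof}
Let $\pi=\pi_1\cdots\pi_r$ be good for a reduced expression with atoms $a_1,\dots,a_r$, where $\pi_j$ lies above $a_j[1]$. Apply Simon's theorem to the sequence of pairs $(\tau(a_j),\varphi(\pi_j))$ in $2^S\times S$. Each node corresponds to a sequence of consecutive atoms, and to a factor of $\pi$ that is good for it.

At a node with at least three children, the factors of the children are loops with the same profile. Each of them except the first and the last is balanced, since otherwise this child and its two neighbours would form a redex. By Lemma~\ref{lem:four} and subadditivity, the cost grows by a factor of at most $4$ at each level of the tree. Thus $\cost(\pi)\le4^H\max_j\cost(\pi_j)$.

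If $a_j$ is a letter, then $\cost(\pi_j)\le2VL$. If it is a bracket, then $\pi_j$ is a product of three pieces that are good for reduced expressions of smaller depth. By induction, the cost is at most $2VL(3\cdot4^H)^{\delta+1}$ for expressions of depth $\delta$. We conclude by Lemma~\ref{lem:depth}.
\end{proof}

\subsection{Pumping the brackets}

We can now prove the gap property. Let $b=2B_0+2VL$.

\begin{theorem}\label{thm:gap}
If $T_1\preceq T_2$, then every simple run of $T_1$ is the first run of a matching coupling of lag at most $b$.
\end{theorem}

Assume $T_1\preceq T_2$. By Lemmas~\ref{lem:dist}, \ref{lem:coupling} and \ref{lem:cost}, there is $k\in\N$ such that every simple run of $T_1$ is the first run of a matching coupling whose code has cost at most $k$. We have no control over $k$. Fix a simple run $\rho_1$ of $T_1$ on an input of length $n$, and a reduced expression $e_0$ such that $e_0[1]$ is the code of $\rho_1$. A \emph{subexpression} is a non-empty sequence of consecutive atoms occurring in $e_0$ at any depth.

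Pumping changes both outputs and drifts, so we keep track of them in a finite group. Let $P=2VLn+1$. Choose a morphism $\eta$ from $\Gamma^*$ to a finite group $G$ that is injective on words of length less than $P$, and such that $\eta(v)$ determines $|v|$ modulo $P$. It exists because free groups are residually finite, and we may take a product with $\Z/P\Z$.

For pieces with the same profile, write $\pi\equiv\pi'$ if the outputs of corresponding $i$-strands have the same image under $\eta$, for $i=1,2$. This relation is compatible with concatenation. If $\pi\equiv\pi'$, then $\wt(\pi)$ and $\wt(\pi')$ are congruent modulo $P$, and so are the drifts if $\pi,\pi'$ are loops.

Finally, we choose $N\geq 1$ congruent to $1$ modulo $|G|$. By Ramsey's theorem, we can take it so large that every colouring of the pairs of $[0,N]$ by elements of $S$ has a monochromatic subset of size $2k+4$.

\begin{lemma}\label{lem:period}
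Let $\chi_1$ be a piece and $\chi_2$ a loop with $\varphi(\chi_1\chi_2)=\varphi(\chi_1)$. Then $\chi_1\chi_2^N\equiv\chi_1\chi_2$.
\end{lemma}
\begin{proof}
This follows from the usual form of the outputs of a pumped idempotent loop \cite{BGMP18,FJLMPW25}, whose proof we recall. Fix $i$, and let $o_j(m)$ be the output of the $j$-th $i$-strand of $\chi_1\chi_2^m$. When $\chi_2$ is appended to a piece of shape $\sh(\chi_1)$, the $l$-th $i$-strand of that piece becomes part of the $\lambda(l)$-th one, for a fixed map $\lambda$. Appending $\chi_2\chi_2$ induces the same map, so $\lambda\circ\lambda=\lambda$.

The word $o_j(m+1)$ is a concatenation, in a fixed pattern, of constant words and of the words $o_l(m)$ with $\lambda(l)=j$, each used once. If $j$ is not in the image of $\lambda$, then $o_j(m)$ is the same for all $m\ge1$. If $j$ is in the image, then $\lambda(j)=j$, and every other $l$ with $\lambda(l)=j$ is outside the image. So there are words $\alpha,\beta$ with $o_j(m+1)=\alpha\,o_j(m)\,\beta$ for all $m\ge1$. Then $o_j(N)=\alpha^{N-1}o_j(1)\beta^{N-1}$, and $|G|$ divides $N-1$.
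\end{proof}

\begin{lemma}\label{lem:up}
If $\pi$ is good for a subexpression $e$, there is a piece $\hat\pi$ with $\pr(\hat\pi)=e[N]$, $\varphi(\hat\pi)=\varphi(\pi)$ and $\hat\pi\equiv\pi$.
\end{lemma}
\begin{proof}
We proceed by induction on $e$. For a letter, take $\hat\pi=\pi$. For a sequence of atoms, concatenate the pieces obtained for each of them. For a bracket, write $\pi=\pi_1\pi_2\pi_3$ accordingly, take $\hat\pi=\hat\pi_1\hat\pi_2^N\hat\pi_3$, and apply Lemma~\ref{lem:period}.
\end{proof}

\begin{lemma}\label{lem:down}
Let $e$ be a subexpression. If $\chi$ is a piece with $\pr(\chi)=e[N]$ and $\cost(\chi)\le k$, then $\varphi(\chi)\in\tau(e)$.
\end{lemma}
\begin{proof}
We proceed by induction on $e$, noting that factors of $\chi$ also have cost at most $k$. The cases of a letter and of a sequence of atoms are immediate. Let $e=\br{e_1,e_2,e_3}$, with $E$ and $Z$ as in \eqref{eq:type}. Write $\chi=\chi'\chi_1\cdots\chi_N\chi''$, where $\chi'$ projects to $e_1[N]$, each $\chi_j$ to $e_2[N]$, and $\chi''$ to $e_3[N]$. By induction, all these factors have their profiles in $E$.

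Colour each pair $j<j'$ of $[0,N]$ by $\varphi(\chi_{j+1}\cdots\chi_{j'})$. Let $j_0<\dots<j_{2k+3}$ be a monochromatic set, of colour $f$. Then $f$ is a non-zero idempotent of $E$, and $\varphi(\chi)\in EfE$. By \eqref{eq:type}, it suffices to show that $f\in Z$.

Since $f\in\tau(e_2)$, there is a loop $\pi$ of profile $f$ that is good for $e_2$. Let $\hat\pi$ be given by Lemma~\ref{lem:up}. Put $m=j_2-j_0\ge2$ and $m'=j_{2k+3}-j_0\ge m+2k+1$. The pieces $\hat\pi^m$ and $\chi_{j_0+1}\cdots\chi_{j_2}$ have the same projection and profile, so $\|\wt(\hat\pi^m)\|\le k$ by \eqref{eq:det}. In the same way, $\|\wt(\hat\pi^{m'})\|\le k$. By \eqref{eq:drift},
\[(m'-m)\,\|\drift(\hat\pi)\|=\|\wt(\hat\pi^{m'})-\wt(\hat\pi^m)\|\le2k.\]
The drift is an integer vector, so $\drift(\hat\pi)=0$. Since $\pi\equiv\hat\pi$, all coordinates of $\drift(\pi)$ are multiples of $P$. But $\pi$ has at most $n$ columns, so $\|\drift(\pi)\|\le\|\wt(\pi)\|\le2VLn<P$. Hence $\pi$ is balanced, and $f\in Z$.
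\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
In each bracket $\br{e_1,e_2,e_3}$ of $e_0$, the word $e_2[1]$ is the projection of a loop. Its shape as a factor of a run of $T_1$ is therefore idempotent. By induction on expressions, $e_0[N]$ has the same shape as $e_0[1]$. By Lemma~\ref{lem:replace}, it is the code of a simple run of $T_1$. Let $\chi$ be the code of a matching coupling for this run, with $\cost(\chi)\le k$.

By Lemma~\ref{lem:down}, some piece $\pi$ that is good for $e_0$ has the same profile as $\chi$. By Lemma~\ref{lem:replace}, $\pi$ is itself the code of a coupling $\omega$. Its first run is $\rho_1$, because $\pr(\pi)=e_0[1]$. By Lemmas~\ref{lem:upper} and \ref{lem:cost}, $\lag(\omega)\le b$.

It remains to see that $\omega$ is matching. The piece $\hat\pi$ of Lemma~\ref{lem:up} has the same projection and profile as $\chi$. So $\hat\pi\equiv\chi$ by Lemma~\ref{lem:profile}, and thus $\pi\equiv\chi$. As endmarkers are read silently, the output of the $i$-th run of a coupling is the concatenation of the outputs of the $i$-strands of its code. The two outputs of $\chi$ are equal, so the two outputs of $\omega$ have the same image under $\eta$. Both have length at most $VLn<P$, hence they are equal.
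\end{proof}

\subsection{The decision procedure}

\begin{proof}[Proof of Theorem~\ref{thm:dec}]
We claim that $T_1\preceq T_2$ if and only if
\begin{enumerate}
\item all cycles in runs of $T_1$ are silent, and
\item every simple run of $T_1$ is the first run of a matching coupling of lag at most $b$.
\end{enumerate}
If $T_1\preceq T_2$, then $\sem{T_1}\subseteq\sem{T_2}$ is finite-valued, which gives the first condition. The second one is Theorem~\ref{thm:gap}. Conversely, under the first condition, every origin graph of $T_1$ comes from a simple run. By the second condition and Lemma~\ref{lem:coupling}, it is within distance $4Vb$ of an origin graph of $T_2$. Lemma~\ref{lem:dist} then gives $T_1\subseteq R_B(T_2)$ for $B=8Vb$.

Both conditions are decidable. Reachability between configurations of a 2NT is MSO-definable, so the inputs on which the first condition fails form an effectively regular language. For the second one, a two-way automaton reading the code of a coupling can follow the walk, storing the word of length at most $b$ by which one output is ahead of the other. So the codes of matching couplings of lag at most $b$ form an effectively regular language. We test whether its image under $\pr$ contains all codes of simple runs of $T_1$.

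If $T_2$ is functional, we take $\varphi=\sh$. Then $|S|$ is at most exponential, so $B$ is at most triply exponential.
\end{proof}

\begin{corollary}
The relations $\preceq$ and $\sim$ are decidable on finite-valued 2NTs, and in particular on functional 2NTs.
\end{corollary}

\begin{remark}
Theorem~\ref{thm:dec} still holds if $T_1$ has a common guess. It suffices to make the guess part of the input and to let $T_2$ ignore it, which does not affect the criterion of Lemma~\ref{lem:dist}.
\end{remark}

\section{Conclusion}

We showed that containment in a 2NT up to an unknown bounded regular resynchronizer is decidable when the number of outputs per input is bounded, and undecidable when it may grow linearly. For functional transducers, the answer depends on the machine model. The problem is decidable for 2NTs and undecidable with common guess, although both models define the same functions.

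We do not know the exact complexity of the decidable case. For functional transducers we have no lower bound matching the triply exponential value of $B$. For finite-valued ones, the morphism of Lemma~\ref{lem:profile} is found by enumeration, so our proof gives no explicit bound.

\appendix
\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:replace}}\label{ap:replace}

Let $\pi$ occur in a coupling $\omega$ on an interval $Y$, and let $\pi'$ occur in a coupling $\omega'$, with $\sh(\pi)=\sh(\pi')$. Strands of the same rank in $\pi$ and $\pi'$ are entered by steps with the same label, and end with steps with the same label. Since labels include directions, substituting the strands of $\pi'$ for those of $\pi$ in $\omega$ gives a walk. Its code is the announced word.

Fix $i$. The steps of the shape in which $T_i$ takes part alternately enter and leave the interval. After such an entering step and until the next leaving one, $T_i$ makes no step starting outside $Y$ in $\omega$. At all other times, it makes no step starting inside the interval, either in $\omega$ or in $\omega'$. So the steps of $T_i$ in the new walk are those of $\rho_i$, with each $i$-strand of $\pi$ replaced by the $i$-strand of $\pi'$ of the same rank. The states agree at the junctions, since the shape records the transitions taken there. We thus obtain a run of $T_i$. It is simple, because the states in which it visits a given position are those of a single position of $\omega$ or of $\omega'$.

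For regularity, represent a step by a position and a rank in the column of that position. Consistency of neighbouring columns, and the successor relation between steps, are local properties. The chronological order is the transitive closure of this relation, so it is MSO-definable. We can then express in MSO that the steps form a single walk whose code is the given word, that its two components are simple runs, and that the factor between two marked positions has a given shape. Effective regularity follows from the translation of MSO into automata.

For simple runs of $T_1$, the same argument applies with a single component. \qed

\subsection{End of the proof of Lemma~\ref{lem:profile}}\label{ap:profile}

We need a statement on linear representations. Its proof starts with the linear hull of Bell and Smertnig and the finite automaton it induces \cite{BS21,BS23}. It continues with a lexicographic ranking, an idea used to decompose finite-valued transducers in \cite{SdS10,FJLMPW25}. A \emph{fibre} is a set $\pr^{-1}(y)$ with $y\in A^*$.

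\begin{lemma}\label{lem:linear}
Let $\Theta:C^*\to\Q^d$ be given by a vector $\Theta(\eps)$ and matrices $X_c$, with $\Theta(\pi c)=\Theta(\pi)X_c$ for $c\in C$. Assume that for some $K\geq 1$, $\Theta$ takes at most $K$ values on each fibre. Then one can compute a morphism $\psi$ from $C^*$ to a finite monoid such that, on each fibre, $\psi(\pi)=\psi(\pi')$ implies $\Theta(\pi)=\Theta(\pi')$.
\end{lemma}
\begin{proof}
We view a tuple $(\pi_0,\dots,\pi_K)$ of words from one fibre as a single word, whose letters are tuples of letters with a common projection. We associate with it the vector $(\Theta(\pi_0),\dots,\Theta(\pi_K))$, on which each letter acts linearly. By assumption, each such vector lies in one of the subspaces $H_{ij}$, $i<j$, where the components $i$ and $j$ are equal.

Finite unions of subspaces are closed under finite intersections. Being algebraic sets, they admit no infinite strictly descending chain. So there is a least such union $U=U_1\cup\dots\cup U_m$ containing the vectors of all tuples. By minimality, $U$ is contained in $\bigcup_{i<j}H_{ij}$, and also in its own preimage under the action of each letter.

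Over $\Q$, a subspace contained in a finite union of subspaces is contained in one of them. Hence each letter maps each $U_l$ into some $U_{l'}$, and we can label each $U_l$ by a pair $(i,j)$ with $U_l\subseteq H_{ij}$. Choosing one such $l'$ for each $l$ and each letter, and an initial subspace containing the vector of the empty tuple, we get a deterministic automaton with states $U_1,\dots,U_m$. The state it reaches on a tuple contains the vector of that tuple.

Call two words \emph{adjacent} if they are, in either order, the components $i$ and $j$ of a tuple leading to a state labelled $(i,j)$. Adjacency is a regular language over $C\times C$, and adjacent words have the same value under $\Theta$. Among any $K+1$ distinct words of a fibre, two are adjacent. So each fibre has at most $K$ connected components. Moreover, shortest paths have fewer than $2K$ edges, since taking every second vertex of a shortest path gives pairwise non-adjacent words. Therefore connectivity is also a regular relation.

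Order the components of each fibre by their lexicographically least elements. For $j\in[1,K]$, the set of words lying in the $j$-th component of their fibre is first-order definable from connectivity, equality of projections and the lexicographic order. Regular relations between words of equal length are closed under Boolean operations and projections, so this set is regular. A morphism $\psi$ recognizing these $K$ sets has the required property.

To compute $\psi$, we enumerate all morphisms to finite monoids and test each one; this does not require knowing $K$. For monoid elements $s,s'$, consider the span of the vectors $(\Theta(\pi),\Theta(\pi'))$ with $\pr(\pi)=\pr(\pi')$, $\psi(\pi)=s$ and $\psi(\pi')=s'$. These spans are computed by saturation: start from the pair of empty words, and apply pairs of letters with equal projections until no dimension increases. The morphism is suitable exactly when all spans with $s=s'$ lie in the diagonal.
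\end{proof}

We now encode the outputs of $2$-strands by such a map $\Theta$. Identify $\Gamma$ with $[1,|\Gamma|]$, and let $\mu:\Gamma^*\to\Q^{2\times2}$ be the morphism given by
\[\mu(a)=\begin{pmatrix}|\Gamma|+1&0\\a&1\end{pmatrix}.\]
The lower left entry of $\mu(v)$ is the number written $v$ in base $|\Gamma|+1$, so $\mu$ is injective. The lower right entry is always $1$, so a tensor product $\mu(o_1)\otimes\dots\otimes\mu(o_r)$ determines the words $o_1,\dots,o_r$.

Take the direct sum of a copy of $\Q$ and, for each shape with $r$ $2$-strands, a copy of $(\Q^{2\times2})^{\otimes r}$. Let $\Theta(\eps)$ be $1$ in the first summand. If $\pi$ is a piece whose $2$-strands output $o_1,\dots,o_r$, let $\Theta(\pi)$ be $\mu(o_1)\otimes\dots\otimes\mu(o_r)$ in the summand of $\sh(\pi)$. For all other words, let $\Theta(\pi)=0$.

Let $\pi$ be a piece and $c\in C$. The value $\sh(\pi c)$ depends only on $\sh(\pi)$ and $c$. If it is not $0$, the outputs of the $2$-strands of $\pi c$ are concatenations of constant words and of $o_1,\dots,o_r$, each $o_j$ being used exactly once overall. The pattern depends only on $\sh(\pi)$ and $c$, and can be computed from any piece of this shape. Thus $\Theta(\pi c)$ is a multilinear function of $\mu(o_1),\dots,\mu(o_r)$, that is, a linear function of $\Theta(\pi)$. Since extensions of non-pieces are non-pieces, this gives computable matrices $X_c$ as in Lemma~\ref{lem:linear}.

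By the first part of the proof of Lemma~\ref{lem:profile}, $\Theta$ takes a bounded number of values on each fibre. Let $\psi$ be given by Lemma~\ref{lem:linear}. Set $\varphi(\pi)=(\sh(\pi),\psi(\pi))$ if $\pi$ is a piece, and $\varphi(\pi)=0$ otherwise. This is a morphism to the product of the two semigroups, in which all pairs with first component $0$ are identified. Two pieces with the same projection and the same image under $\varphi$ have the same value under $\Theta$, so their $2$-strands have the same outputs. \qed

\end{document}
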